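\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathscr{D}(\R)}
\newcommand{\Dpr}{\mathscr{D}'(\R)}
\newcommand{\lLp}[1]{L_{#1}^{loc}(\R)}
\newcommand{\FWS}{\operatorname{FWS}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\df}{\mathsf{d}}
\newcommand{\gl}{\lambda}
\newcommand{\gep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ol}{\overline}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title[Nonhomogeneous Dual Wavelet Frames and Difference Operators]{A Short Proof of the Characterization of Frequency-based Nonhomogeneous Dual Wavelet Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

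\begin{abstract}
We give a short proof of B.~Han's characterization of pairs of frequency-based nonhomogeneous dual wavelet frames in the distribution space, for all locally square integrable generators and all real dilation factors of modulus greater than one. One Fourier expansion shows that each level of the wavelet expansion is a difference operator. Both characterizing conditions then follow from the fact that difference operators converge exactly when their coefficients do. The argument also covers nonstationary systems, as well as smooth generators paired with arbitrary distributions. Finally, we derive the oblique extension principle and show that one supplementary assertion in Han's version of it needs an extra hypothesis.
\end{abstract}

\maketitle

\section{Introduction and Motivations}

All functions in this paper are functions of the frequency variable. We write $\D$ for the compactly supported $C^\infty$ functions, $\Dpr$ for the distributions, and $\la f,g\ra:=\int_\R f\ol{g}$. Modulated dilates of a function $u$ are denoted by
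\[
u_{\gl,k}(\xi):=|\gl|^{1/2}e^{-ik\gl\xi}u(\gl\xi),\qquad \gl\in\R\setminus\{0\},\ k\in\Z.
\]
This is $u_{\gl;0,k}$ in the notation of \cite{Han:2010}. Fix a real number $\df$ with $|\df|>1$ and four lists of generators
\begin{equation}\label{gen}
\Phi=\{\varphi^\ell\}_{\ell=1}^r,\qquad \Psi=\{\psi^\ell\}_{\ell=1}^s,\qquad
\tilde\Phi=\{\tilde\varphi^\ell\}_{\ell=1}^r,\qquad \tilde\Psi=\{\tilde\psi^\ell\}_{\ell=1}^s.
\end{equation}
For $J\in\Z$, the system $\FWS_J(\Phi;\Psi)$ consists of all $\varphi^\ell_{\df^{-J},k}$ and all $\psi^\ell_{\df^{-j},k}$ with $j\ge J$. Han \cite{Han:2010} calls $(\FWS_J(\Phi;\Psi),\FWS_J(\tilde\Phi;\tilde\Psi))$ \emph{a pair of frequency-based nonhomogeneous dual wavelet frames in the distribution space} if, for all $f,g\in\D$,
\begin{equation}\label{dwf}
\begin{split}
\lim_{n\to\infty}\Big(&\sum_{\ell=1}^r\sum_{k\in\Z}\la f,\varphi^\ell_{\df^{-J},k}\ra\la\tilde\varphi^\ell_{\df^{-J},k},g\ra\\
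&\qquad+\sum_{j=J}^{n-1}\sum_{\ell=1}^s\sum_{k\in\Z}\la f,\psi^\ell_{\df^{-j},k}\ra\la\tilde\psi^\ell_{\df^{-j},k},g\ra\Big)=2\pi\la f,g\ra,
\end{split}
\end{equation}
each series over $k$ being absolutely convergent. We shall say briefly that the generators are \emph{dual at level $J$}. As in \cite[Section~4]{Han:2010}, put
\begin{equation}\label{I}
I_\Phi^t(\xi):=\sum_{\ell=1}^r\ol{\varphi^\ell(\xi)}\,\tilde\varphi^\ell(\xi+2\pi t)\quad\text{for } t\in\Z,
\qquad I_\Phi^t:=0\quad\text{for } t\in\R\setminus\Z,
\end{equation}
and define $I_\Psi^t$ in the same way from $\Psi$ and $\tilde\Psi$. Our purpose is to give a simpler proof of the main theorem of \cite{Han:2010}, in its general form.

\begin{theorem}[{\cite[Theorems~1 and~6]{Han:2010}}]\label{thm:main}
Let $\df\in\R$ with $|\df|>1$, and let the generators in \eqref{gen} belong to $\lLp{2}$. They are dual at some level, or equivalently at every level, if and only if
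\begin{equation}\label{cond:1}
I_\Phi^t(\xi)+I_\Psi^t(\xi)=I_\Phi^{t/\df}(\xi/\df),\qquad a.e.\ \xi\in\R,\quad \forall\; t\in\Z\cup\df\Z,
\end{equation}
and
\begin{equation}\label{cond:2}
\lim_{n\to\infty}I_\Phi^0(\df^{-n}\cdot)=1\qquad\text{in }\Dpr.
\end{equation}
\end{theorem}

The three identities in \cite[Theorem~6]{Han:2010} are \eqref{cond:1} for $t$ in $\Z\cap\df\Z$, $\Z\setminus\df\Z$ and $\df\Z\setminus\Z$. For an integer $\df$ the last set is empty, the first two give items (i) and (ii) of \cite[Theorem~1]{Han:2010}, and \eqref{cond:2} is item (iii).

Let us compare our proof with the earlier ones. The proof in \cite{Han:2010} works with the sesquilinear forms in \eqref{dwf}. It periodizes two products, applies Parseval's identity, and unfolds the resulting integral (Lemma~3 there). The limit condition requires one further argument (Lemma~4). The two-level identities require another (Lemma~5), in which the shifts are sorted into three classes and two test functions are localized at different points. The later treatments known to us, in higher dimensions \cite[Section~3]{Han:2012} and for mixed dilations \cite[Section~5]{Lu}, rest on the same integral formula in two test functions. The monograph \cite{Han:book} gives a general account of this theory.

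We remove the second test function and work with the operator applied to $f$. The first step is then a single Fourier series multiplied by a fixed function. There is no second periodization and no integral of a product to unfold, and absolute convergence needs no separate estimate. The other two steps become one: a cutoff function displays any chosen coefficient of the operator, and this yields \eqref{cond:1} and \eqref{cond:2} alike, with no distinction of cases. The nonstationary characterization, which has its own proof in \cite{Han:2010}, follows from the same observation.

The ingredients are known, and the simplification lies in how they are combined. Lemma~\ref{lem:level} below is a local form of the bracket product formula for projection and quasi-interpolation operators \cite{BDR,DHRS}. Writing a frame operator as a sum of weighted shifts is the Walnut representation \cite{Walnut}; see \cite{CCJ,RVV} for shift-invariant and generalized shift-invariant systems. Isolating a shift by means of a small support is a standard device, used in \cite[Lemma~5]{Han:2010} and, for filter banks, in \cite[Section~2.1]{Lu}. The comparison of two consecutive levels, followed by telescoping, is taken from \cite{Han:2010}. No result from these works is assumed in our proofs.

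Section~2 contains the entire proof of Theorem~\ref{thm:main}. The other sections give consequences. Section~3 treats nonstationary systems and generators that are distributions. Section~4 derives the oblique extension principle of \cite[Theorem~2]{Han:2010} and corrects the last assertion of that theorem.

\section{Nonhomogeneous Wavelet Expansions as Difference Operators}

We begin by summing over $k$ for one pair of generators at one scale.

\begin{lemma}\label{lem:level}
Let $\gl\in\R\setminus\{0\}$, $u,v\in\lLp{2}$ and $f\in\D$. Put $F:=f\,\ol{u(\gl\cdot)}$. Then
\begin{equation}\label{level}
\frac1{2\pi}\sum_{k\in\Z}\la f,u_{\gl,k}\ra\, v_{\gl,k}=v(\gl\cdot)\sum_{t\in\gl^{-1}\Z}F(\cdot-2\pi t),
\end{equation}
where the series on the left converges unconditionally in $\lLp{1}$.
\end{lemma}

\begin{proof}
Since $F$ is square integrable and compactly supported, the sum over $t$ is locally finite and defines a function in $\lLp{2}$ of period $2\pi/|\gl|$. The coefficient of $e^{-ik\gl\xi}$ in its Fourier series is
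\[
\frac{|\gl|}{2\pi}\int_\R F(\xi)e^{ik\gl\xi}\,d\xi=\frac{|\gl|^{1/2}}{2\pi}\la f,u_{\gl,k}\ra.
\]
This Fourier series converges unconditionally in $\lLp{2}$. Multiplication by $v(\gl\cdot)$ is continuous from $\lLp{2}$ to $\lLp{1}$ and turns the expansion into \eqref{level}.
\end{proof}

Let $\Lambda\subseteq\R$ be \emph{locally finite}, that is, have finitely many points in each bounded set. The \emph{difference operator} with coefficients $c_t\in\Dpr$, $t\in\Lambda$, is given by the locally finite sum
\[
Tf:=\sum_{t\in\Lambda}(c_tf)(\cdot-2\pi t),\qquad f\in\D.
\]
We write $T_n\to T$ if $T_nf\to Tf$ in $\Dpr$ for every $f\in\D$.

\begin{lemma}\label{lem:coeff}
Let $T_n$ be difference operators with coefficients $c_{n,t}$, indexed by the same locally finite set $\Lambda$. Then $T_n\to0$ if and only if $c_{n,t}\to0$ in $\Dpr$ for each $t\in\Lambda$.
\end{lemma}

\begin{proof}
On a bounded interval, $T_nf$ involves only a finite set of $t$ that does not depend on $n$. This proves sufficiency. For necessity, fix $t\in\Lambda$ and choose $\gep>0$ with $2\pi|t-t'|>3\gep$ for all other $t'\in\Lambda$. Given $\xi_0\in\R$, take $f\in\D$ supported in $(\xi_0-2\gep,\xi_0+2\gep)$ and equal to $1$ on $U:=(\xi_0-\gep,\xi_0+\gep)$. Then
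\[
(T_nf)(\cdot+2\pi t)=c_{n,t}\qquad\text{on } U.
\]
So $c_{n,t}\to0$ as distributions near every point, and hence on $\R$ by a partition of unity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $j\in\Z$ and $f\in\D$, let
\[
P_jf:=\frac1{2\pi}\sum_{\ell=1}^r\sum_{k\in\Z}\la f,\varphi^\ell_{\df^{-j},k}\ra\,\tilde\varphi^\ell_{\df^{-j},k},
\]
and define $Q_j$ likewise from $\Psi$ and $\tilde\Psi$. By Lemma~\ref{lem:level}, these are difference operators:
\begin{equation}\label{PQ}
\text{the coefficients of $P_j$ and $Q_j$ at $t$ are}\quad
I_\Phi^{\df^{-j}t}(\df^{-j}\cdot)\quad\text{and}\quad I_\Psi^{\df^{-j}t}(\df^{-j}\cdot).
\end{equation}
By the same lemma, the numerical series over $k$ in \eqref{dwf} converge unconditionally, hence absolutely. Duality at level $J$ therefore means that
\[
S_J^n:=P_J+Q_J+\cdots+Q_{n-1}\to\Id\qquad\text{as } n\to\infty.
\]

Let $Df:=|\df|^{-1/2}f(\cdot/\df)$. This dilation preserves the pairing and sends $u_{\gl,k}$ to $u_{\gl/\df,k}$, so $P_{j+1}=DP_jD^{-1}$ and $Q_{j+1}=DQ_jD^{-1}$. In particular, the relation $P_j+Q_j=P_{j+1}$ holds for all $j$ once it holds for one, and in that case $S_J^n=P_n$ for all $J<n$. If $S_J^n\to\Id$, then also $S_{J+1}^n=DS_J^{n-1}D^{-1}\to\Id$, and so the difference $S_J^n-S_{J+1}^n=P_J+Q_J-P_{J+1}$ is zero. Thus duality at one level and duality at every level are both equivalent to
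\begin{equation}\label{operators}
P_0+Q_0-P_1=0\qquad\text{and}\qquad P_n-\Id\to0.
\end{equation}

Apply Lemma~\ref{lem:coeff} with $\Lambda=\bigcup_{j\ge0}\df^j\Z$, which is locally finite because $|\df|>1$. For the constant sequence $P_0+Q_0-P_1$, it shows by \eqref{PQ} that the first condition in \eqref{operators} is \eqref{cond:1}. For $P_n-\Id$, $n\ge0$, the coefficient at $t\ne0$ vanishes as soon as $|\df|^n>|t|$, and the coefficient at $0$ is $I_\Phi^0(\df^{-n}\cdot)-1$. So the second condition is \eqref{cond:2}.
\end{proof}

The only fact from Fourier analysis used above is that the exponentials form an orthogonal basis over a period. This much is unavoidable. Indeed, take $\df=2$, $r=s=1$, $\varphi^1=\tilde\varphi^1=\chi_{[-\pi,\pi]}$ and $\psi^1=\tilde\psi^1=\chi_{[-2\pi,2\pi]}-\chi_{[-\pi,\pi]}$. These generators satisfy \eqref{cond:1} and \eqref{cond:2}, and \eqref{dwf} with $J=0$ and $f,g$ supported in $(-\pi,\pi)$ is Parseval's identity.

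\section{Nonstationary Systems and Distributional Generators}

The two lemmas do not depend on a fixed dilation. Let $\gl_j$, $j\ge J$, be nonzero real numbers, and for each $j\ge J$ let $\Psi^j,\tilde\Psi^j$ be finite lists of equal length. Nonstationary duality is defined by \eqref{dwf}, with $\gl_j$ in place of $\df^{-j}$ and with $\Psi^j,\tilde\Psi^j$ as the wavelet generators at level $j$.

\begin{theorem}[{\cite[Theorem~12]{Han:2010}}]\label{thm:ns}
Suppose that $\gl_j\to0$ and that all generators belong to $\lLp{2}$. Put $\Lambda:=\bigcup_{j\ge J}\gl_j^{-1}\Z$ and
\[
c_{n,t}:=I_\Phi^{\gl_Jt}(\gl_J\cdot)+\sum_{J\le j<n}I_{\Psi^j}^{\gl_jt}(\gl_j\cdot),\qquad t\in\Lambda.
\]
For $t\ne0$, the sum $c_{\infty,t}$ has only finitely many nonzero terms. Nonstationary duality holds if and only if $c_{n,0}\to1$ in $\Dpr$ and $c_{\infty,t}=0$ almost everywhere for all $t\in\Lambda\setminus\{0\}$.
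\end{theorem}

\begin{proof}
Since $\gl_j\to0$, the set $\Lambda$ is locally finite. Lemma~\ref{lem:level} gives the absolute convergence over $k$ and shows that the partial sum operator $S_J^n$ has coefficients $c_{n,t}$. For $t\ne0$ these are eventually independent of $n$, because $0<|\gl_jt|<1$ for large $j$. Now apply Lemma~\ref{lem:coeff} to $S_J^n-\Id$.
\end{proof}

In Lemma~\ref{lem:level} the dual generator $v$ serves only as a multiplier, so it need not be a function. It is remarked in \cite[Section~2]{Han:2010} that sufficiently H\"older continuous generators may be paired with locally integrable ones. For smooth generators no restriction on the duals is needed.

\begin{cor}\label{cor:dist}
Theorem~\ref{thm:main} also holds for $\Phi,\Psi\subseteq C^\infty(\R)$ and $\tilde\Phi,\tilde\Psi\subseteq\Dpr$, with \eqref{cond:1} read as an identity of distributions.
\end{cor}

\begin{proof}
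If $u$ is smooth, then so is the periodization in Lemma~\ref{lem:level}, and its Fourier series converges unconditionally in $C^\infty(\R)$. Multiplication by the distribution $v(\gl\cdot)$ gives \eqref{level} with unconditional convergence in $\Dpr$. The rest of Section~2 uses nothing more.
\end{proof}

\section{The Oblique Extension Principle in the Distribution Space}

The oblique extension principle originates in \cite{CHS,DHRS}. We consider its form in \cite[Theorem~2]{Han:2010}. Let $\df$ be an integer with $|\df|>1$. Let $a,\tilde a$, $\theta^\ell,\tilde\theta^\ell$ $(1\le\ell\le r)$ and $b^\ell,\tilde b^\ell$ $(1\le\ell\le s)$ be $2\pi$-periodic measurable functions. Suppose that measurable functions $\varphi,\tilde\varphi$ and the generators in \eqref{gen} satisfy
\begin{equation}\label{ref}
\varphi(\df\cdot)=a\varphi,\qquad \varphi^\ell=\theta^\ell\varphi,\qquad \psi^\ell(\df\cdot)=b^\ell\varphi
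\end{equation}
almost everywhere, together with the same relations with tildes. Define
\[
\Theta:=\sum_{\ell=1}^r\ol{\theta^\ell}\tilde\theta^\ell,\qquad w:=\ol{\varphi}\tilde\varphi,\qquad
\sigma_\varphi:=\{\xi:\varphi(\xi+2\pi k)\ne0\text{ for some }k\in\Z\},
\]
and define $\sigma_{\tilde\varphi}$ similarly. For $\omega=0,\ldots,|\df|-1$, put
\[
E_\omega(\xi):=\Theta(\df\xi)\ol{a(\xi)}\tilde a(\xi+\tfrac{2\pi\omega}{\df})
+\sum_{\ell=1}^s\ol{b^\ell(\xi)}\tilde b^\ell(\xi+\tfrac{2\pi\omega}{\df})-\delta_{\omega,0}\Theta(\xi).
\]

\begin{theorem}\label{thm:oep}
{\rm(i)} If the generators belong to $\lLp{2}$, then they are dual at some level, or equivalently at every level, if and only if
\begin{equation}\label{oep:1}
E_\omega=0\quad a.e.\ \text{on }\sigma_\varphi\cap(\sigma_{\tilde\varphi}-\tfrac{2\pi\omega}{\df}),\qquad\omega=0,\ldots,|\df|-1,
\end{equation}
and
\begin{equation}\label{oep:2}
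(\Theta w)(\df^{-n}\cdot)\to1\qquad\text{in }\Dpr.
\end{equation}

{\rm(ii)} Suppose that all $\theta^\ell,\tilde\theta^\ell,b^\ell,\tilde b^\ell$ belong to $\lLp{2}$ and that, for some $C,\tau>0$,
\begin{equation}\label{holder}
\max(|1-a(\xi)|,|1-\tilde a(\xi)|)\le C|\xi|^\tau,\qquad a.e.\ \xi\in[-\pi,\pi].
\end{equation}
Then $\varphi:=\prod_{j\ge1}a(\df^{-j}\cdot)$ and $\tilde\varphi:=\prod_{j\ge1}\tilde a(\df^{-j}\cdot)$ converge almost everywhere and belong to $\lLp{\infty}$, and the generators defined by \eqref{ref} belong to $\lLp{2}$. If in addition
\begin{equation}\label{extra}
\lim_{h\to0^+}h^{\tau-1}\int_{-h}^h|\Theta(\xi)|\,d\xi=0,
\end{equation}
then \eqref{oep:2} is equivalent to $\Theta(\df^{-n}\cdot)\to1$ in $\Dpr$.
\end{theorem}

\begin{proof}
(i) As in \cite{Han:2010}, we substitute \eqref{ref} into Theorem~\ref{thm:main}. Since $I_\Phi^0=\Theta w$, condition \eqref{cond:2} is \eqref{oep:2}. Condition \eqref{cond:1}, for $t=\omega+\df k$ and at the point $\df\xi$, reads
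\[
\ol{\varphi(\xi)}\,\tilde\varphi(\xi+\tfrac{2\pi\omega}{\df}+2\pi k)\,E_\omega(\xi)=0,\qquad a.e.\ \xi\in\R,\ k\in\Z.
\]
As $E_\omega$ is $2\pi$-periodic and $k$ is arbitrary, the arguments of the first two factors may be shifted independently by multiples of $2\pi$. Hence these identities are equivalent to \eqref{oep:1}.

(ii) By periodicity, \eqref{holder} holds almost everywhere on $\R$. So $\sum_{j\ge1}|1-a(\df^{-j}\xi)|\le C'|\xi|^\tau$ with $C':=C/(|\df|^\tau-1)$, and the same is true of $\tilde a$. The products therefore converge. The inequality $|\prod(1+z_j)-1|\le\exp(\sum|z_j|)-1$ shows that they belong to $\lLp{\infty}$, which puts the generators in $\lLp{2}$. It also gives $|w(\xi)-1|\le e^{2C'|\xi|^\tau}-1$. For fixed $R>0$ and $h:=R|\df|^{-n}$, we obtain
\[
\int_{-R}^R|(\Theta w-\Theta)(\df^{-n}\xi)|\,d\xi=\frac Rh\int_{-h}^h|\Theta|\,|w-1|=O\Big(h^{\tau-1}\int_{-h}^h|\Theta|\Big),
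\]
which tends to zero under \eqref{extra}.
\end{proof}

Condition \eqref{extra} is automatic if $\tau\ge1$, as for trigonometric polynomial masks, and also if $\Theta$ is bounded near the origin. The last assertion of \cite[Theorem~2]{Han:2010} is stated without it. The proof there appeals to dominated convergence, but convergence in $\Dpr$ gives no control of absolute values. The following example shows that an extra hypothesis is needed whenever $\tau<1$.

\begin{prop}\label{prop:example}
Let $0<\tau<1$ and $\df=2$. There are filters satisfying all hypotheses of Theorem~\ref{thm:oep}{\rm(ii)} except \eqref{extra}, for which $E_0=E_1=0$ almost everywhere and $\Theta(2^{-n}\cdot)\to1$ in $\Dpr$, but the generators are not dual at any level.
\end{prop}

\begin{proof}
For $\xi\ne0$ put $v(\xi):=|\xi|^{-\tau}e^{i/\xi}$ and $W:=1+1/(8v)$. Define $2\pi$-periodic functions by
\[
\Theta(\xi):=1+v(\xi),\qquad a(\xi):=1,\qquad \tilde a(\xi):=W(2\xi)/W(\xi),\qquad a.e.\ \xi\in[-\pi,\pi).
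\]
Since $|W(\xi)-1|=|\xi|^\tau/8$, which is less than $1/2$ on $[-\pi,\pi]$, the bound \eqref{holder} holds with $C=1$. We have $\varphi=1$, and the product for $\tilde\varphi$ telescopes to $W$ on $(-\pi,\pi)$.

Take $r=1$, $\theta^1=\theta:=(1+|\Theta|)^{1/2}$ and $\tilde\theta^1=\tilde\theta:=\Theta/\theta$. Take $s=3$ and
\begin{align*}
(b^1,b^2,b^3)(\xi)&:=\big(\theta(2\xi),\ \theta(\xi),\ e^{-i\xi}\theta(\xi)\big),\\
(\tilde b^1,\tilde b^2,\tilde b^3)(\xi)&:=\big({-\tilde\theta(2\xi)\tilde a(\xi)},\ \tfrac12\tilde\theta(\xi),\ \tfrac12e^{-i\xi}\tilde\theta(\xi)\big).
\end{align*}
All these filters are in $\lLp{2}$, because $\Theta\in\lLp{1}$ and $\tilde a$ is bounded. In $E_\omega$, the pair $b^1,\tilde b^1$ cancels the first term. The other two pairs contribute $\frac12(1+(-1)^\omega)\theta(\xi)\tilde\theta(\xi+\pi\omega)=\delta_{\omega,0}\Theta(\xi)$. Thus $E_0=E_1=0$.

Let $V(\xi):=\int_0^\xi v$. Integration by parts, using $e^{i/\xi}=i\xi^2(e^{i/\xi})'$, gives $|V(\xi)|\le2|\xi|^{2-\tau}$. Hence $2^nV(2^{-n}\cdot)\to0$ locally uniformly, and differentiation gives $v(2^{-n}\cdot)\to0$ in $\Dpr$. It follows that $\Theta(2^{-n}\cdot)\to1$. On the other hand,
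\[
\Theta w=\frac98+v+\frac1{8v}\qquad a.e.\ \text{on }(-\pi,\pi),
\]
so $(\Theta w)(2^{-n}\cdot)\to9/8$. By Theorem~\ref{thm:oep}(i), the generators are not dual.
\end{proof}

\end{document}
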